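\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}

\begin{document}

\title{Volume and Topology of\\ Toric Einstein Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X^4,g)$ be a compact toric Einstein orbifold with $\Ric=3g$, and let $\nu$ be the ratio of its volume to that of the unit sphere. We prove that the local groups at the fixed points of the torus satisfy $\sum|\Gamma_p|^2<25\,\nu^{-2}$. In particular, a smooth toric Einstein $4$-manifold has $\chi<25\,\nu^{-2}$. The exponent is optimal, because Ozuch's Einstein metrics on $\#_k(S^2\times S^2)$ turn out to have volume comparable to $k^{-1/2}$. Consequently, the constant in the Cheeger--Naber energy bound grows at least quadratically in $1/\nu$. For toric Ricci-flat ALE orbifolds of any holonomy, with group $\Gamma$ at infinity, we obtain the sharp inequality $\sum|\Gamma_p|^2\leq|\Gamma|^2$.
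\end{abstract}

\section{Introduction}

The compactness theory of Anderson \cite{and} and Bando--Kasue--Nakajima \cite{bkn} describes how Einstein $4$-manifolds degenerate when their volumes are bounded below and their Euler characteristics are bounded above. The limit is an orbifold, and the lost topology is carried by Ricci-flat ALE spaces. Cheeger and Naber \cite{cn} later showed that the second hypothesis follows from the first. Thus, if we normalize by $\Ric=3g$ and set
$$\nu(M)=\frac{\vol(M,g)}{\vol(S^4)}=\frac{3}{8\pi^2}\vol(M,g),$$
then
$$\mathcal N(\nu)=\sup\{\chi(M): M^4 \text{ closed},\ \Ric=3g,\ \nu(M)\geq\nu\}$$
is finite for every $\nu\in(0,1]$. Their proof rests on compactness arguments, and does not say how fast $\mathcal N(\nu)$ grows as $\nu\to0$.

Until recently it was not known to grow at all, since every known positive Einstein $4$-manifold was locally conformally K\"ahler or had constant curvature. LeBrun and Ozuch \cite{lo} showed that nothing new arises by desingularizing a conformally K\"ahler orbifold with anti-self-dual bubbles. Ozuch \cite{oz} and Li--Sun \cite{ls} then constructed positive Einstein metrics with arbitrarily large Euler characteristic. These are invariant under a $2$-torus, and their volumes necessarily tend to zero. How much topology can a given volume support? Hyper-K\"ahler geometry suggests a linear law, because Kronheimer's ALE spaces \cite{kro} have asymptotic volume ratio $1/|\Gamma|$ and satisfy $\chi\leq|\Gamma|$. We will see that the linear law is false, and we will find the correct law for the following class of spaces.

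\begin{defn}\label{toric}
An oriented Riemannian $4$-orbifold $X$ with an effective isometric action of $T^2=\RR^2/(2\pi\ZZ)^2$ is {\sf toric} if its orbit space is a polygon with finitely many vertices, and
\begin{itemize}
\item the action is free over the interior and has circle isotropy over each open side, and $X$ is smooth at all these points;
\item each vertex is the image of a fixed point $p$, near which the action is modeled on that of $(U(1)\times U(1))/\Gamma_p$ on $\CC^2/\Gamma_p$, for a finite group $\Gamma_p$.
\end{itemize}
We require either that $X$ be compact, or that it be {\sf toric ALE}. The latter means that the polygon has two unbounded sides, and that the complement of a compact set is equivariantly diffeomorphic to the complement of a ball in some $\CC^2/\Gamma$, in such a way that $\partial^j(g-g_{\rm eucl})=O(r^{-\tau-j})$ for some $\tau>0$ and all $j$.
\end{defn}

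Smooth fixed points are included, with $|\Gamma_p|=1$. If $X$ is a manifold, then $\chi(X)$ is the number of fixed points. By Orlik--Raymond \cite{or}, every effective $T^2$-action on a closed simply connected $4$-manifold is of the above type.

\begin{main}\label{alpha}
Every compact toric Einstein orbifold $(X^4,g)$ with $\Ric=3g$ satisfies
$$\sum_p|\Gamma_p|^2\leq\frac{5\pi^2}{2\,\nu(X)^2},$$
where the sum is over the fixed points. Moreover, every closed Einstein $4$-manifold with $\Ric=3g$ and an effective isometric $T^2$-action satisfies
$$\chi(M)<\frac{25}{\nu(M)^2}.$$
\end{main}

The Bishop--Gromov inequality gives $|\Gamma_p|\leq1/\nu$ at each point separately, and this is how the singularities of K\"ahler--Einstein limits are controlled in \cite[\S4]{lo}. Theorem \ref{alpha} bounds the $\ell^2$ norm of the whole collection of orders by a fixed multiple of the same quantity. No smaller exponent will do.

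\begin{main}\label{beta}
There is a constant $c>0$ such that, for every $k\geq2$, Ozuch's toric Einstein metric on $M_k=\#_k(S^2\times S^2)$ satisfies
$$c\leq\chi(M_k)\,\nu(M_k)^2<25.$$
Hence the largest Euler characteristic of a toric Einstein $4$-manifold with $\nu(M)\geq\nu$ is comparable to $\nu^{-2}$. In particular, $\mathcal N(\nu)\geq c'\nu^{-2}$ for some $c'>0$.
\end{main}

Since $\int|{\rm Rm}|^2=32\pi^2\chi$, the same conclusions hold for the curvature energy. For bubbles we obtain the sharp constant as well, without assuming that they are half conformally flat.

\begin{main}\label{gamma}
Every toric Ricci-flat ALE orbifold $(Y^4,g)$ with group $\Gamma$ at infinity satisfies
$$\sum_p|\Gamma_p|^2\leq|\Gamma|^2,$$
with equality only if $g$ is flat. In particular, $\chi(Y)<|\Gamma|^2$ if $Y$ is smooth and not flat.
\end{main}

These results have two limitations. First, the upper bounds use the torus symmetry, and we do not prove that $\mathcal N(\nu)\leq C\nu^{-2}$ in general. Second, they do not remove the hypothesis of anti-self-dual bubbles from \cite{lo}, and they do not settle the Bando--Kasue--Nakajima conjecture that lies behind that hypothesis. The conjecture has been proved for $|\Gamma|=2$ by Yan \cite{yan}, and for toric spaces with $\Gamma\subset SU(2)$ by Andersson--Dahl--Nilsson \cite{adn}. Theorem \ref{gamma} applies to every group in the toric setting, but it only bounds the topology of a possible counterexample.

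Several of our tools come from earlier work. The reduced Einstein equations are classical, and we use them in the form given in \cite{oz}. That paper also uses the concavity of the square root of the orbit area, and shows that $\nu(M_k)\to0$. Maximum principles for the Weyl curvature of toric Einstein metrics were developed by Li and Sun \cite{ls}, who used them to prove that $\chi\geq3|\tau|$. We include the one we need, Proposition \ref{sign}, with a proof but with no claim of novelty. The new ingredient is the superharmonic function of \S\ref{role}. It is similar in spirit to Colding's monotone quantities \cite{col}, but it involves a negative power of the gradient and relies on the full Einstein equation.

\section{Toric Einstein Orbifolds}\label{setup}

Throughout, $(X,g)$ is toric and $\Ric=3\kappa g$, where $\kappa=1$ in the compact case and $\kappa=0$ in the ALE case. Let $\Omega$ be the interior of the orbit polygon. The twist scalars of the two Killing fields are constant because $g$ is Einstein, and they vanish over the sides of the polygon. The distribution orthogonal to the orbits is therefore integrable \cite[Theorem 7.1.1]{wald}, and over $\Omega$ we have
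$$g=h+G_{ij}\,d\phi^id\phi^j.$$
Here $h$ is the quotient metric, and $G$ is a positive matrix-valued function on $\Omega$. Set
$$\rho=\sqrt{\det G},\qquad\ell=\log\rho,\qquad\Phi=G/\rho.$$
The orbits have area $4\pi^2\rho$, so in the compact case
\begin{equation}\label{volume}
\int_\Omega\rho\,dA=\tfrac23\,\nu.
\end{equation}

We regard $\Phi$ as a map to the hyperbolic plane of unimodular positive matrices, and write $\Psi=\frac12\tr(\Phi^{-1}d\Phi\otimes\Phi^{-1}d\Phi)$ for the pulled-back metric. Put
$$e=\tr_h\Psi,\qquad\psi=\Psi-\tfrac e2h,\qquad q=|\nabla\ell|^2.$$
The eigenvalues of $\psi$ will be denoted by $\pm\mathsf p/2$, with $\mathsf p\geq0$. Since $\Psi\geq0$, we have $\mathsf p\leq e$. Unless otherwise marked, all operators are those of $h$, and $\Delta=\dv\nabla$.

Let $K$ be the Gauss curvature of $h$, and let $\mathcal T(\Phi)$ be the tension field of $\Phi$. The Einstein equations read \cite[\S2.2]{oz}
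\begin{gather}
\Delta\rho=-6\kappa\rho,\qquad \mathcal T(\Phi)+d\Phi(\nabla\ell)=0,\label{vert}\\
\Hess\ell+\tfrac12d\ell^2+\tfrac12\Psi=(K-3\kappa)h.\label{horiz}
\end{gather}
The trace and the trace-free part of \eqref{horiz} give
\begin{gather}
4K=e-q,\label{gauss}\\
\Hess\rho=-3\kappa\rho\,h+\frac1{2\rho}\Big(d\rho^2-\tfrac12|\nabla\rho|^2h\Big)-\frac\rho2\psi,\label{hess}
\end{gather}
where $d\rho^2=d\rho\otimes d\rho$. The stress-energy identity $\dv\psi=\langle\mathcal T(\Phi),d\Phi\rangle$, combined with \eqref{vert}, gives
\begin{equation}\label{stress}
\dv(\rho\psi)=-\tfrac12e\,d\rho.
\end{equation}
The horizontal leaves are totally geodesic. Thus $K$ is a sectional curvature of $g$, and is bounded.

We also need the behavior of $\rho$ at the boundary. Along an open side, $\rho$ is a smooth positive multiple of the distance to that side. Near a vertex $p$, normal coordinates on the uniformizing chart give polar coordinates $(r,\theta)$ on the orbit space, with $0\leq\theta\leq\pi/2$, in which
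\begin{equation}\label{corner}
h=dr^2+r^2\big(1+O(r^2)\big)d\theta^2,\qquad
\rho=\frac{r^2\sin\theta\cos\theta}{|\Gamma_p|}\big(1+O(r^2)\big).
\end{equation}
Indeed, $\rho$ is the norm of the exterior product of two Killing fields that are linear in these coordinates, and the factor $1/|\Gamma_p|$ records the passage to the quotient. The error terms are smooth in $(r,\theta)$ up to the boundary, so these expansions may be differentiated. At an ALE end, $h$ and $\rho$ have the same leading terms, with $\Gamma$ in place of $\Gamma_p$, and with relative errors $O(r^{-\tau})$ that may again be differentiated.

\section{Constraints on Curvature}

\begin{prop}\label{sign}
The Gauss curvature of the orbit space satisfies $K\leq\kappa$. If $\kappa=0$ and $K$ vanishes on an open set, then $g$ is flat.
\end{prop}

\begin{proof}
Choose an oriented orthonormal coframe with $e^1,e^2$ horizontal and $e^3,e^4$ vertical, and put $\omega=e^1\wedge e^2+e^3\wedge e^4$. The isometries $\phi\mapsto2\phi_0-\phi$ act on $\Lambda^+$ by $+1$ on $\omega$ and by $-1$ on $\omega^\perp$. Hence $\omega$ is an eigenvector of $W=W^+$. Let $w$ be its eigenvalue. At a given point, let $w_2,w_3$ be the other two eigenvalues, with orthogonal eigenvectors $\omega_2,\omega_3$ of length $\sqrt2$, and put $D=w_2-w_3$. We claim that
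\begin{equation}\label{weq}
\Delta_gw+2\langle\nabla\ell,\nabla w\rangle=12\kappa w+3w^2+D^2.
\end{equation}

Write $\nabla\omega=A_2\otimes\omega_2+A_3\otimes\omega_3$. Wedging with a self-dual form of length $\sqrt2$ is an isometry $\Lambda^1\to\Lambda^3$. We may therefore define $1$-forms $\alpha_j$ by $A_j\wedge\omega_j=\alpha_j\wedge\omega$, and then $|\alpha_j|=|A_j|$. Since $e^3\wedge e^4=\pm\rho\,d\phi^1\wedge d\phi^2$, we have $d\omega=d\ell\wedge\omega$, and so
\begin{equation}\label{a1}
\alpha_2+\alpha_3=d\ell.
\end{equation}
The Bianchi identity $\delta W=0$ gives $d(W\omega)=\sum A_j\wedge W\omega_j$. Because $W\omega=w\omega$ and $w+w_2+w_3=0$, this says that
\begin{equation}\label{a2}
dw=\sum_j(w_j-w)\alpha_j=-\tfrac32w\,d\ell+\tfrac12D(\alpha_2-\alpha_3).
\end{equation}

Next, testing against compactly supported functions shows that $\langle\delta d\omega,\omega\rangle=q-\Delta_g\ell$. By self-duality, $\langle d\delta\omega,\omega\rangle$ has the same value. Moreover, $\Delta_g\ell=\rho^{-1}\Delta\rho=-6\kappa$. Pairing the Weitzenb\"ock formula
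$$(d+\delta)^2\omega=\nabla^*\nabla\omega-2W\omega+4\kappa\omega$$
with $\omega$ thus yields
\begin{equation}\label{a3}
|\alpha_2|^2+|\alpha_3|^2=q+2w+2\kappa.
\end{equation}

Finally, Derdzi\'nski's formula \cite{der} reads
$$-\nabla^*\nabla W=6\kappa W-6W\circ W+2|W|^2I,$$
where $|W|^2=\frac32w^2+\frac12D^2$. Differentiating $W\omega=w\omega$ twice, we obtain
$$\Delta_gw=6\kappa w-3w^2+D^2+2\sum_j(w-w_j)|\alpha_j|^2.$$
By \eqref{a1}--\eqref{a3}, the last term equals
\begin{align*}
3w\big(|\alpha_2|^2+|\alpha_3|^2\big)-D\langle\alpha_2-\alpha_3,d\ell\rangle
&=3w(q+2w+2\kappa)-2\langle dw,d\ell\rangle-3wq\\
&=6w^2+6\kappa w-2\langle dw,d\ell\rangle.
\end{align*}
This proves \eqref{weq}.

On invariant functions, the operator on the left of \eqref{weq} is $L=\Delta+3\langle\nabla\ell,\nabla\,\cdot\,\rangle$, and
$$L(\rho^{-1})=(6\kappa-q)\rho^{-1}\leq6\kappa\rho^{-1}.$$
Suppose that $w>0$ somewhere. The function $w$ is bounded, and it tends to zero at an ALE end. For small $\varepsilon>0$, the function $w-\varepsilon/\rho$ therefore attains a positive maximum in $\Omega$. At that point,
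$$0\geq L(w-\varepsilon/\rho)\geq12\kappa w+3w^2-6\kappa\varepsilon/\rho>0,$$
which is absurd. Hence $w\leq0$. The same argument applies to the corresponding eigenvalue $w'$ of $W^-$, and so $K=\kappa+\frac12(w+w')\leq\kappa$.

If $\kappa=0$ and $K=0$ on an open set, then $w=w'=0$ there. Equation \eqref{weq} and its analogue for $W^-$ then force $W^\pm=0$ on that set. Since Einstein metrics are real-analytic, $g$ is flat.
\end{proof}

\begin{cor}\label{critical}
In the ALE case, $\rho$ has no critical points in $\Omega$. In the compact case, it has exactly one critical point $o$, which is a nondegenerate maximum, and every upward gradient line of $\rho$ converges to $o$.
\end{cor}

\begin{proof}
By \eqref{horiz} and Proposition \ref{sign},
$$\Hess\sqrt\rho=\tfrac12\sqrt\rho\,\big((K-3\kappa)h-\tfrac12\Psi\big)\leq-\kappa\sqrt\rho\,h.$$
Every critical point is therefore a local maximum. This is impossible when $\kappa=0$, since $\rho$ is then harmonic and non-constant.

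When $\kappa=1$, these maxima are nondegenerate. The sets $\{\rho\geq t\}$, $t>0$, are compact, so every upward gradient line converges to one of the maxima. Their basins of attraction are disjoint open sets that cover the connected surface $\Omega$. Thus there is only one.
\end{proof}

\section{The Role of the Orbit Area}\label{role}

All three theorems are proved by studying the functions
$$E=|\nabla\rho|^2+4\kappa\rho^2,\qquad f=\frac{\rho}{E^2}.$$
By Corollary \ref{critical}, both are smooth and positive on $\Omega$. In view of \eqref{gauss}, the inequality $K\leq\kappa$ says precisely that
\begin{equation}\label{schwarz}
\rho^2\mathsf p\leq\rho^2e\leq E.
\end{equation}
The argument will run as follows.
\begin{enumerate}[(a)]
\item Show that $f$ is superharmonic on the orbit space.
\item Show that $f$ has a pole of strength $|\Gamma_p|^2$ at each vertex.
\item Bound the total strength of the poles by Green's formula.
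\item For the metrics on $M_k$, show that this bound loses only a constant factor.
\end{enumerate}
We carry out (a) and (b) here. Step (c) occupies \S\ref{simplest} and \S\ref{compact}, and step (d) occupies \S\ref{optimal}.

\begin{prop}\label{super}
The function $f$ satisfies
\begin{equation}\label{gradf}
\nabla\log f=\frac{2\rho}{E}\,\psi(\nabla\rho)
\end{equation}
and
\begin{equation}\label{lapf}
\frac{\Delta f}f=-\frac{|\nabla\rho|^2}E\Big(e-\frac{\rho^2\mathsf p^2}E\Big)-\frac{2\kappa\rho^4\mathsf p^2}{E^2}.
\end{equation}
Consequently,
\begin{equation}\label{three}
\Delta f\leq0,\qquad|\nabla\log f|\leq\frac{|\nabla\rho|}\rho,\qquad|\langle\nabla\log f,\nabla\rho\rangle|\leq\rho e.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{hess},
\begin{equation}\label{gradE}
\nabla E=2\Hess\rho(\nabla\rho)+8\kappa\rho\nabla\rho=\frac E{2\rho}\nabla\rho-\rho\,\psi(\nabla\rho),
\end{equation}
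and \eqref{gradf} follows.

Now $|\psi|^2=\mathsf p^2/2$ and $|\psi(\nabla\rho)|^2=\mathsf p^2|\nabla\rho|^2/4$. By \eqref{stress} and \eqref{hess},
$$\dv\big(\rho\,\psi(\nabla\rho)\big)=-\tfrac12e|\nabla\rho|^2+\tfrac12\psi(\nabla\rho,\nabla\rho)-\tfrac14\rho^2\mathsf p^2,$$
while \eqref{gradE} gives
$$\langle\rho\,\psi(\nabla\rho),\nabla E\rangle=\tfrac12E\,\psi(\nabla\rho,\nabla\rho)-\tfrac14\rho^2\mathsf p^2|\nabla\rho|^2.$$
When we take the divergence of \eqref{gradf}, the terms in $\psi(\nabla\rho,\nabla\rho)$ cancel, leaving
$$\Delta\log f=-\frac{e|\nabla\rho|^2}E-\frac{\rho^2\mathsf p^2}{2E}+\frac{\rho^2\mathsf p^2|\nabla\rho|^2}{2E^2}
=-\frac{e|\nabla\rho|^2}E-\frac{2\kappa\rho^4\mathsf p^2}{E^2}.$$
Adding $|\nabla\log f|^2=\rho^2\mathsf p^2|\nabla\rho|^2/E^2$ gives \eqref{lapf}. The inequalities \eqref{three} now follow from \eqref{schwarz}, $\mathsf p\leq e$ and $|\nabla\rho|^2\leq E$.
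\end{proof}

Let $\Omega_\varepsilon$ be obtained from $\Omega$ by removing the $\varepsilon$-neighborhoods of the vertices and, in the ALE case, the region $r>1/\varepsilon$.

\begin{lem}\label{green}
Let $\eta=\rho+\beta\rho^2$, where $\beta$ is a constant, and where $\beta=0$ in the ALE case. Then
$$\lim_{\varepsilon\to0}\int_{\Omega_\varepsilon}(\eta\Delta f-f\Delta\eta)\,dA=
\begin{cases}
\frac\pi4\sum_p|\Gamma_p|^2&\text{if $X$ is compact},\\[2pt]
\frac\pi4\big(\sum_p|\Gamma_p|^2-|\Gamma|^2\big)&\text{if $X$ is ALE}.
\end{cases}$$
\end{lem}

\begin{proof}
Along the open sides, $E$ is positive, so $f$ and $\eta$ are smooth up to the boundary and both vanish there. These sides therefore contribute nothing to Green's formula. Near a vertex, \eqref{corner} gives
$$E=\frac{r^2}{|\Gamma_p|^2}\big(1+O(r^2)\big),\qquad f=|\Gamma_p|^3\,\frac{\sin\theta\cos\theta}{r^2}\big(1+O(r^2)\big).$$
The outward normal along the arc $r=\varepsilon$ is $-\partial_r$, so this arc contributes
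$$\int(f\partial_r\eta-\eta\partial_rf)\,ds\ \longrightarrow\ 4|\Gamma_p|^2\int_0^{\pi/2}\sin^2\theta\cos^2\theta\,d\theta=\frac\pi4|\Gamma_p|^2.$$
The same computation applies to the arc at infinity, where the normal is reversed.
\end{proof}

\section{Simplest Case of the Proof}\label{simplest}

\begin{proof}[Proof of Theorem \ref{gamma}]
Here $\Delta\rho=0$. Lemma \ref{green} and Proposition \ref{super} give
$$\frac\pi4\Big(|\Gamma|^2-\sum_p|\Gamma_p|^2\Big)=\int_\Omega\rho\,(-\Delta f)\,dA\geq0.$$

If equality holds, then $f$ is harmonic, and \eqref{lapf} gives $eE=\rho^2\mathsf p^2\leq\rho^2e^2$. Near an open side, $q$ is large and $K$ is bounded, so $e=q+4K>0$. There we obtain $\rho^2e\geq E$, which by \eqref{gauss} and Proposition \ref{sign} means that $K=0$. The last clause of that proposition now shows that $g$ is flat.
\end{proof}

The constant cannot be improved, even for non-flat orbifolds. Indeed, the Gibbons--Hawking orbifold with two centers, of multiplicities $m-1$ and $1$, has $|\Gamma|=m$ and $\sum|\Gamma_p|^2=(m-1)^2+1$.

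The inequality also passes through trees of singularities.

\begin{cor}
Suppose that a singular point with local group $\Gamma$ is completely resolved by a finite tree of non-flat toric Ricci-flat ALE orbifolds, of any holonomy. Then the smooth $4$-manifold with boundary $S^3/\Gamma$ that replaces this point has Euler characteristic less than $|\Gamma|^2$.
\end{cor}

\begin{proof}
The pieces are glued along lens spaces, so the Euler characteristic is the total number of smooth fixed points in the tree. Apply Theorem \ref{gamma} inductively, starting from the deepest bubbles.
\end{proof}

\section{The Compact Case}\label{compact}

We now take $\kappa=1$, and set $\rho_0=\rho(o)=\max\rho$.

\begin{lem}\label{harnack}
On $\Omega$ we have $|\log(f/f(o))|\leq\log(\rho_0/\rho)$, where $f(o)=1/(16\rho_0^3)$. Equivalently,
\begin{equation}\label{Ebounds}
4\rho\rho_0\leq E\leq4\rho_0^2.
\end{equation}
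\end{lem}

\begin{proof}
We have $E(o)=4\rho_0^2$. Now integrate the second inequality of \eqref{three} along the gradient line that joins a given point to $o$.
\end{proof}

The area of the largest orbit determines the volume up to a constant factor.

\begin{lem}\label{comparable}
One has $\nu/\pi\leq\rho_0\leq3\nu$.
\end{lem}

\begin{proof}
By Corollary \ref{critical}, $\{\rho\geq t\}$ is a smooth closed disk for $0<t<\rho_0$. Let $T$ be a unit tangent to the level curves. The Gauss--Bonnet formula reads
$$2\pi=\int_{\rho>t}K\,dA-\int_{\rho=t}\frac{\Hess\rho(T,T)}{|\nabla\rho|}\,ds.$$
By \eqref{gauss} and \eqref{hess},
$$\rho K-\Hess\rho(T,T)=3\rho+\tfrac12\rho\,\Psi(T,T).$$
Integrating over $t\in(b,\rho_0)$ and using the coarea formula, we therefore get
\begin{equation}\label{gb}
2\pi(\rho_0-b)=\int_{\rho>b}\Big(3\rho+\tfrac12\rho\,\Psi(T,T)-bK\Big)dA.
\end{equation}
Let $b\to0$. Since $K$ is bounded and $\Psi\geq0$, equation \eqref{volume} gives $2\pi\rho_0\geq2\nu$.

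Now take $b=\rho_0/2$. Where $\rho>b$, the bounds \eqref{schwarz} and \eqref{Ebounds} give $e\leq16$ and $q\leq12$, and so $K\geq-3$. The integrand in \eqref{gb} is then at most $14\rho$. Hence $\pi\rho_0\leq\frac{28}3\nu$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
We use the test function
$$\eta=\rho+\frac{3\rho^2}{4\rho_0}.$$
By \eqref{Ebounds}, $|\nabla\rho|^2\geq4\rho(\rho_0-\rho)$, and therefore
$$\Delta\eta=-6\rho-\frac{9\rho^2}{\rho_0}+\frac{3|\nabla\rho|^2}{2\rho_0}\geq-\frac{15\rho^2}{\rho_0}.$$
The same bound on $E$ gives $f\leq1/(16\rho\rho_0^2)$. Since $\eta\Delta f\leq0$, Lemma \ref{green} implies that
$$\frac\pi4\sum_p|\Gamma_p|^2\leq\frac{15}{16\rho_0^3}\int_\Omega\rho\,dA=\frac{5\nu}{8\rho_0^3}\leq\frac{5\pi^3}{8\nu^2},$$
where the last step uses Lemma \ref{comparable}. This is the first assertion.

Now let $M$ be any closed Einstein $4$-manifold with $\Ric=3g$ and an effective isometric $T^2$-action. By Myers' theorem, its universal cover has finite degree $d$. The lifted Killing fields generate an effective $2$-torus action on the cover, which is therefore toric \cite{or}. Hence
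$$d\,\chi(M)\leq\frac{5\pi^2}{2\,d^2\nu(M)^2},$$
and the second assertion follows because $5\pi^2/2<25$.
\end{proof}

A K\"ahler--Einstein orbifold with $\Ric=3g$ has $\nu=c_1^2/12$. We therefore obtain a simultaneous version of the bound $|\Gamma_p|<12/c_1^2$ of \cite[\S4]{lo}.

\begin{cor}
Every compact toric K\"ahler--Einstein orbifold surface with isolated singularities and positive Einstein constant satisfies $\sum_p|\Gamma_p|^2\leq360\pi^2/(c_1^2)^2$.
\end{cor}

\section{Optimality of the Exponent}\label{optimal}

We will use only the following properties of Ozuch's examples; see \cite[Theorem 1.1, \S1.2 and \S2.1.1]{oz}.

\begin{thm}[Ozuch]\label{examples}
For each $k\geq2$, the manifold $M_k=\#_k(S^2\times S^2)$ carries a toric Einstein metric with $\Ric=3g$ of the form
$$g=h+u_1^2\,(d\phi^1)^2+u_2^2\,(d\phi^2)^2.$$
Its orbit polygon has $n=2k+2$ sides, on which $u_1$ and $u_2$ vanish alternately. There are $n$ arcs that join a central point to the vertices and cut the polygon into $n$ sectors. Each arc is fixed by an isometric reflection of the polygon that interchanges the two adjacent sectors, and also interchanges $u_1$ and $u_2$.
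\end{thm}

Here $\chi(M_k)=n$ and $\rho=u_1u_2$. With $\sigma=\log(u_1/u_2)$, we have
$$\Psi=d\sigma^2,\qquad e=|\nabla\sigma|^2,\qquad\dv(\rho\nabla\sigma)=0.$$
The reflections preserve $\rho$. Thus the central point is $o$, and the arcs are gradient lines of $\rho$ on which $\sigma=0$.

For $0<t<\rho_0$, let $C_t=\{\rho=t\}$, let $N=\nabla\rho/|\nabla\rho|$, and give $C_t$ the measure $d\mu=|\nabla\rho|\,ds$. For any locally Lipschitz function $\varphi$ on $\Omega$, the divergence theorem gives
\begin{equation}\label{flux}
\int_{C_t}\varphi\,d\mu=\int_{\rho>t}\big(6\rho\varphi-\langle\nabla\varphi,\nabla\rho\rangle\big)\,dA.
\end{equation}
In particular, the total mass $Q(t)=\mu(C_t)$ increases, as $t$ decreases to $0$, to
$$Q=6\int_\Omega\rho\,dA=4\nu.$$

On $C_t$ with $t\leq\rho_0/2$, the bounds \eqref{Ebounds} and \eqref{schwarz} imply
\begin{equation}\label{low}
|\nabla\rho|^2\geq\tfrac12E\geq2t\rho_0,\qquad\rho|\nabla\sigma|\leq\sqrt2\,|\nabla\rho|.
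\end{equation}
Hence $\int_{C_t}|\nabla\rho|^{-1}ds\leq Q/(2t\rho_0)$ for these $t$. The coarea formula then yields
\begin{equation}\label{small}
Q(t)\geq Q\Big(1-\frac{3t}{\rho_0}\Big)\quad(t\leq\rho_0/2),\qquad\int_\Omega\rho\log\frac{\rho_0}\rho\,dA\leq Q.
\end{equation}
For the second estimate, the region $\rho\leq\rho_0/2$ contributes at most $Q/2$, and its complement at most $(Q/6)\log2$.

We will study $f$ along the single level curve $C_a$, where
$$a=Q/n.$$
Assume that $n\geq76$. Lemma \ref{comparable} then gives $a\leq4\pi\rho_0/n\leq\rho_0/6$, and so $Q(a)\geq Q/2$. The plan is to compare the average of $\log f$ on $C_a$ first with its value at the center, and then with its behavior at the boundary.

\subsection*{Comparison with the center}

\begin{lem}\label{inner}
The function $\xi=\log(f/f(o))$ satisfies $\int_{C_a}\xi\,d\mu\geq-7Q$.
\end{lem}

\begin{proof}
The curve $C_a$ is divided into $n$ congruent arcs, each of $\mu$-length at most $a$, and $\sigma$ vanishes at their ends. Wirtinger's inequality, in the parameter $\mu$, therefore gives
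$$\int_{C_a}\sigma^2d\mu\leq\frac{a^2}{\pi^2}\int_{C_a}\frac{(\partial_T\sigma)^2}{|\nabla\rho|}\,ds.$$
Using $\dv(\rho\nabla\sigma)=0$, the Cauchy--Schwarz inequality and \eqref{low}, we deduce that
\begin{align*}
\int_{\rho>a}\rho|\nabla\sigma|^2dA&=-a\int_{C_a}\sigma\,\partial_N\sigma\,ds\\
&\leq\frac{a^2}\pi\Big(\int_{C_a}\frac{(\partial_T\sigma)^2}{|\nabla\rho|}ds\Big)^{1/2}\Big(\int_{C_a}\frac{(\partial_N\sigma)^2}{|\nabla\rho|}ds\Big)^{1/2}\\
&\leq\frac{a^2}{2\pi}\int_{C_a}\frac{|\nabla\sigma|^2}{|\nabla\rho|}\,ds\leq\frac Q\pi.
\end{align*}
Now apply \eqref{flux} with $\varphi=\xi$. By Lemma \ref{harnack} and \eqref{small}, the first term contributes at least $-6Q$. By the last inequality of \eqref{three}, the second contributes at least $-Q/\pi$.
\end{proof}

\subsection*{Comparison with the boundary}

On each sector, define $\tilde\sigma=\pm\sigma$, with the sign chosen so that $\tilde\sigma\to+\infty$ at the side of the polygon contained in that sector. Then $\tilde\sigma$ is locally Lipschitz on $\Omega$. Set
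$$\zeta=\log(\rho f)+2\tilde\sigma.$$

\begin{lem}\label{outer}
One has $\zeta\geq\log(\rho f)$ and $\int_{C_a}\zeta\,d\mu\leq23Q$.
\end{lem}

\begin{proof}
We begin with the boundary behavior. Consider a sector whose side is $\{u_1=0\}$. Smoothness of $g$ means that $|\nabla u_1|=1$ along this side. As we approach an interior point of the side, we therefore have $E\to u_2^2$ and $\rho f=(u_1/u_2)^2(1+o(1))$. Thus $\zeta\to0$, and $\rho\nabla\tilde\sigma=-\nabla\rho+O(\rho)$.

Near either of its vertices, the sector is described by $0<\theta\leq\pi/4$ in the coordinates of \eqref{corner}, and
$$\tilde\sigma=\log\cot\theta+O(r^2),\qquad\zeta=4\log\cos\theta+O(r^2).$$
In particular, $\zeta$ is bounded there. Moreover, the maximum principle, applied in each sector, shows that $\tilde\sigma\geq0$. This proves the first assertion.

By the divergence theorem, the part of $C_t$ within distance $\varepsilon$ of the vertices has $\mu$-measure $O(\varepsilon^2)$, uniformly in $t$. Put
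$$F(t)=t\int_{C_t}\partial_N\tilde\sigma\,ds.$$
The above expansions and \eqref{low} then show that
\begin{equation}\label{limits}
\lim_{t\to0}\int_{C_t}\zeta\,d\mu=0,\qquad\lim_{t\to0}F(t)=-Q.
\end{equation}

Now let $0<t'<t\leq a$, and apply the divergence theorem to $\rho\nabla\tilde\sigma$ on the part of each sector where $t'<\rho<t$. Each of the $2n$ lateral boundaries is a gradient line of $\rho$. By \eqref{low}, the flux through it is at most $\sqrt2\,(t-t')$ in absolute value. Letting $t'\to0$, and using $Q(t)\leq Q$, we obtain
\begin{equation}\label{side}
Q(t)+F(t)\leq2\sqrt2\,nt\leq3nt.
\end{equation}
On the other hand, \eqref{three} gives
$$\langle\nabla\zeta,\nabla\rho\rangle\leq\frac{2|\nabla\rho|^2}\rho+2\langle\nabla\tilde\sigma,\nabla\rho\rangle.$$
By the coarea formula and \eqref{side}, it follows that
\begin{equation}\label{term1}
\int_{t'<\rho<a}\langle\nabla\zeta,\nabla\rho\rangle\,dA\leq2\int_{t'}^a\frac{Q(t)+F(t)}t\,dt\leq6na=6Q.
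\end{equation}

Finally, Bishop's inequality gives $\nu\leq1$, so $\rho_0\leq3$ by Lemma \ref{comparable}. Together with \eqref{Ebounds}, this gives
$$\zeta\geq\log(\rho f)\geq\log\frac{\rho^2}{16\rho_0^4}\geq-2\log\frac{\rho_0}\rho-5.$$
Hence \eqref{small} implies
\begin{equation}\label{term2}
-6\int_{t'<\rho<a}\rho\zeta\,dA\leq12Q+5Q.
\end{equation}
By \eqref{flux}, the difference $\int_{C_a}\zeta\,d\mu-\int_{C_{t'}}\zeta\,d\mu$ is the sum of the left-hand sides of \eqref{term1} and \eqref{term2}. The lemma now follows from \eqref{limits} by letting $t'\to0$.
\end{proof}

\subsection*{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{beta}]
The upper bound is contained in Theorem \ref{alpha}. For the lower bound, we may assume that $n\geq76$, since the finitely many remaining metrics only affect the constant. On $C_a$,
$$\zeta\geq\log(\rho f)=\log\frac a{16\rho_0^3}+\xi.$$
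Lemmas \ref{inner} and \ref{outer} therefore give
$$Q(a)\log\frac a{16\rho_0^3}\leq30Q.$$
Since $Q(a)\geq Q/2$, the logarithm is at most $60$. But $a=4\nu/n$ and $\rho_0\leq3\nu$, so $\nu/n\leq C\nu^3$ for a universal constant $C$. Thus $n\nu^2\geq c>0$, as claimed.

For the last assertions, let $\nu$ be small, and let $k$ be the largest integer with $(2k+2)\nu^2\leq c$. Then $\nu(M_k)\geq\nu$ and $\chi(M_k)\geq c\nu^{-2}-2$. For $\nu$ bounded away from zero, the round sphere serves as the example. Together with Theorem \ref{alpha}, this completes the proof.
\end{proof}

\end{document}
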